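\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The curvature G-equation in three-dimensional random flows]{Homogenization of the curvature G-equation in three-dimensional random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curvature G-equation describes a premixed flame whose burning speed depends on its mean curvature. It is neither coercive nor convex, and in three dimensions it has no turbulent flame speed in certain strong shear flows. We prove that it homogenizes almost surely in three-dimensional incompressible random flows which are periodic in space, renewed independently in time, statistically homogeneous, nondegenerate and reversible. There is no restriction on the flow intensity, the laminar speed or the Markstein length. The proof rests on a perimeter bound for freshly burnt regions, a logarithmic waiting time for small flame kernels, and a symmetry of the middle Lyapunov exponent. Random flows of ABC type are examples.
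\end{abstract}

\maketitle

\section{Introduction}

The curvature G-equation reads
\begin{equation}\label{e.G}
u_t+V(t,x)\cdot\grad u=\Big(A+\nu\,\grad\cdot\frac{\grad u}{|\grad u|}\Big)_+|\grad u|\quad\hbox{in }(0,\infty)\times\R^3 .
\end{equation}
The super-level sets of $u$ represent burnt gas. They are carried by the incompressible flow $V$, and they advance into the fuel at speed $(A-\nu\kappa)_+$, where $\kappa$ is the mean curvature. Here $A>0$ is the laminar flame speed and $\nu/A>0$ is the Markstein length. The positive part expresses that burning cannot be undone. The basic question is whether the flame has a well-defined speed on large scales \cite{XYR}.

When $\nu=0$, incompressibility makes up for the lack of coercivity. After a waiting time, the region burnt from a single point contains a linearly growing ball \cite{BIN,F}. When $\nu>0$ this mechanism breaks down, because small balls and thin tubes of burnt gas do not burn at all. In three dimensions a strong flow can carry such tubes ahead of the rest of the flame indefinitely. Mitake, Mooney, Tran, Xin and Yu \cite{MMTXY} showed that homogenization does fail in strong shear flows. They asked whether this failure is generic, and both they and Gao, Long, Xin and Yu asked what happens in chaotic three-dimensional flows \cite[Question 2]{MMTXY}, \cite[Question 3]{GLXY}.

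We answer this question for a standard class of random flows. Let $\T^3=\R^3/\Z^3$. Let $V$ be a smooth divergence-free random field on $\R\times\T^3$, bounded together with its derivatives up to order three by a constant $M$. Write $\varphi_{s,t}$ for its flow and $\varphi_t=\varphi_{0,t}$. The assumptions are the following.
\begin{itemize}
\item[(V1)] \emph{Renewal and homogeneity.} The restrictions of $V(k+\cdot,\cdot)$ to $[0,1]\times\T^3$, $k\in\Z$, are i.i.d. Their law is invariant under spatial translations.
\item[(V2)] \emph{Nondegeneracy.} Let $\mathcal G$ be the set of diffeomorphisms of $\T^3$ each of whose $C^1$ neighborhoods contains $\varphi_n$ with positive probability for some integer $n\ge1$. Then $\mathcal G$ contains the time-one map of $\grad\times\psi$ for every $\psi\in C^\infty(\T^3;\R^3)$.
\item[(V3)] \emph{Reversibility.} On $[0,1]\times\T^3$, the fields $V(t,x)$ and $V(1-t,-x)$ have the same law.
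\end{itemize}
Randomness in the lowest Fourier modes is already enough for (V2); see Corollary \ref{c.example}.

\begin{theorem}\label{t.main}
Assume \textup{(V1)--(V3)} and let $A,\nu>0$ be arbitrary. There is a deterministic, continuous, positively $1$-homogeneous function $\overline H:\R^3\to\R$ for which the following holds almost surely. For every uniformly continuous $u_0$, the solutions of
\begin{equation}\label{e.Gep}
u^\ep_t+V(\tfrac t\ep,\tfrac x\ep)\cdot\grad u^\ep=\Big(A+\ep\nu\,\grad\cdot\frac{\grad u^\ep}{|\grad u^\ep|}\Big)_+|\grad u^\ep|,\qquad u^\ep(0,\cdot)=u_0,
\end{equation}
converge locally uniformly, as $\ep\to0$, to the solution of $\bar u_t=\overline H(\grad\bar u)$ with $\bar u(0,\cdot)=u_0$.
\end{theorem}

The reason is that thin \emph{sheets}, unlike thin tubes, always burn: the mean curvature has a favorable sign on one of their two sides. Along a trajectory with Lyapunov exponents $\chi_1\ge\chi_2\ge\chi_3$, a small ball is drawn into a tube if $\chi_2<0$, whereas its image still contains a sheet if $\chi_2\ge0$. The symmetry (V3) preserves the mean velocity of a trajectory and, in dimension three, changes the sign of $\chi_2$. So some of the fastest fluid particles carry sheets.

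These sheets may be subexponentially small. To use them we need the following counterpart of the waiting time estimate of \cite{F}. A \emph{front of slope $p\in\R^3$} is a solution of \eqref{e.G} of the form $u=p\cdot x+w(t,x)$ with $w$ periodic in $x$.

\begin{theorem}\label{t.wait}
Assume \textup{(V1)--(V3)}. There are $C,c>0$ with the following property. If a front of slope $p$ has deterministic initial data and $w(0,\cdot)\ge0$ on some ball of radius $r\le1$, then for all integers $n\ge0$
\[
\P\Big(\min_{\T^3}w(n,\cdot)<-(M+3)|p|n\Big)\le Cr^{-1}e^{-cn}.
\]
\end{theorem}

For $p=0$ this says that a kernel of radius $r$ burns the whole torus in time $O(\log\frac1r)$. The order is sharp. Indeed, a ball of radius $re^{Mt}$ centered on a trajectory is a barrier as long as its radius is below $\min\{2\nu/A,1/2\}$.

The effective equation is coercive relative to the mean flow $\overline V=\E\int_0^1\int_{\T^3}V$, uniformly in the flame parameters.

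\begin{corollary}\label{c.speed}
Assume \textup{(V1)--(V3)}. There are a convex function $H^0$ and a constant $c>0$, both depending only on the law of $V$, such that
\[
\overline H(p)\ge H^0(p)\ge c|p|-\overline V\cdot p\quad\hbox{for all }A,\nu>0,\qquad \lim_{A,\nu\to0}\overline H(p)=H^0(p).
\]
\end{corollary}

By rescaling time, it follows that when $\overline V=0$ the flame speed in the flow $UV(Ut,x)$ is asymptotically linear as $U\to\infty$. This is Damk\"ohler's law.

\begin{corollary}\label{c.example}
Let $N\ge1$ and $U>0$. Let $\mathcal V_N$ be the space of real divergence-free trigonometric polynomials with frequencies $0<|k|\le N$. Let $(\xi_j)_{j\in\Z}$ be independent and uniformly distributed in the $L^2$ ball of radius $U$ in $\mathcal V_N$. Let $\eta\in C_c^\infty(0,1)$ be symmetric about $1/2$ and have integral one. Then
\[
V(t,x)=\sum_{j\in\Z}\eta(t-j)\xi_j(x)
\]
satisfies \textup{(V1)--(V3)}. In particular \eqref{e.G} homogenizes for all $U,A,\nu>0$.
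\end{corollary}

The space $\mathcal V_1$ is spanned by the ABC flows of both helicities and all phases.

We do not treat steady ABC flows, or flows which are not periodic in space. We also do not know whether (V3) can be removed. Without it, Proposition \ref{p.head} still identifies the only possible obstruction.

\subsection{Literature}
For $\nu=0$, homogenization was proved in periodic flows by Cardaliaguet, Nolen and Souganidis \cite{CNS} and by Xin and Yu \cite{XY}. Steady random flows were treated by Nolen and Novikov \cite{NN} and by Cardaliaguet and Souganidis \cite{CS}, and Cooperman \cite{Co} obtained a rate. For unsteady random flows, Burago, Ivanov and Novikov \cite{BIN} proved a waiting time estimate and homogenization under a uniform condition on the averages of $V$. Feldman \cite{F} extended the waiting time estimate to stationary ergodic flows. Zhang and Zlato\v s \cite{ZZ} proved homogenization under decay of temporal correlations.

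For $\nu>0$, the flame speed was shown to exist in planar cellular flows in \cite{GLXY}. Three-dimensional shear flows were analyzed in \cite{MMTXY}, where homogenization holds up to a critical intensity and fails beyond it. We know of no earlier result giving homogenization of \eqref{e.G} in chaotic three-dimensional flows of arbitrary intensity. Mean curvature flow with a scalar forcing and no cutoff is studied in \cite{CM,AC,FI}. Our terms head speed and tail speed come from the work of Gao and Kim \cite{GK} on that equation. The formula in Proposition \ref{p.head} has a precursor for shear flows in \cite{MMTXY}.

Several tools are borrowed. Lemma \ref{l.clear} is a version of the clearing-out lemma of Brakke and of Evans and Spruck \cite{Br,ES}, and the regularization in Lemma \ref{l.per} is modeled on \cite{ES}. Lemma \ref{l.plaque} is a finite-time Lyapunov--Perron construction. Negative moments of the two-point distance go back to \cite{BaS,DKK}, and are used in \cite{CN} to prove mixing for randomized ABC flows. The idea of gaining a drift by selecting among separated particles, and the resulting linear spreading of passive sets, are due to Cranston, Scheutzow and Steinsaltz \cite{CSS}. We implement it with a partition function, as is done for directed polymers. Generating Fourier modes by brackets is standard in fluid control \cite{AS}.

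\section{Notation}

Constants $C,c>0$ may depend on $A$, $\nu$, $M$ and the law of $V$, and may change between occurrences. Numbered constants are fixed. We write $f_k=\varphi_{k-1,k}$, viewed on $\T^3$ or on $\R^3$ as convenient, and $\F_n$ for the $\sigma$-algebra generated by $V$ up to time $n$. By (V1), an estimate which holds for all deterministic initial data also holds conditionally at any integer-valued stopping time. We set
\[
\Delta_Tu=|\grad u|\,\grad\cdot(\grad u/|\grad u|),
\]
so that the right side of \eqref{e.G} is $(A|\grad u|+\nu\Delta_Tu)_+$.

Solutions are viscosity solutions with uniformly continuous initial data. We use the standard theory of geometric equations \cite{GGIS,CM}; see also \cite[Section 2]{GLXY}. Solutions exist, obey the comparison principle, and are stable under locally uniform convergence of the coefficients and of equi-Lipschitz data. Also $G(u)$ is a solution whenever $u$ is and $G$ is nondecreasing and Lipschitz. Since the right side of \eqref{e.G} is nonnegative,
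\begin{equation}\label{e.mono}
t\mapsto u(t,\varphi_{s,t}(y))\quad\hbox{is nondecreasing.}
\end{equation}

For a front of slope $p$, we record the highest level attained on a whole ball:
\[
L_r(n)=(M+3)|p|n+\max_{x}\min_{\overline B_r(x)}w(n,\cdot).
\]
A ball of radius one covers the torus, so $L_1(n)=(M+3)|p|n+\min w(n,\cdot)$. By \eqref{e.mono}, $w$ decreases along trajectories at rate at most $M|p|$. Hence
\begin{equation}\label{e.L}
L_{re^{-Mk}}(n+k)\ge L_r(n)\quad\hbox{and}\quad L_1(n+k)\ge L_1(n).
\end{equation}

\section{General strategy}

Let $p\cdot x+w_j^p(t,x)$ be the front which equals $p\cdot x$ at time $j$. For integers $j\le k$ put
\[
h^+_{j,k}(p)=\max w^p_j(k,\cdot),\quad h^-_{j,k}(p)=\min w^p_j(k,\cdot),\quad h^0_{j,k}(p)=\max_y\,p\cdot(y-\varphi_{j,k}(y)).
\]
All three are bounded in absolute value by $(A+M)|p|(k-j)$. By comparison $h^+$ is subadditive and $h^-$ is superadditive, and clearly $h^0$ is subadditive. Kingman's theorem gives deterministic almost sure limits
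\[
H^\pm(p)=\lim_{n\to\infty}\frac{h^\pm_{0,n}(p)}n,\qquad H^0(p)=\lim_{n\to\infty}\frac{h^0_{0,n}(p)}n,
\]
with $H^+=\inf_n\E h^+_{0,n}/n$ and $H^-=\sup_n\E h^-_{0,n}/n$. We call $H^+$ the \emph{head speed}, $H^-$ the \emph{tail speed} and $H^0$ the \emph{passive speed}. The proof of Theorem \ref{t.main} has three steps.

Step 1: If the head outruns the fluid, it must burn macroscopic amounts of fuel. We show that it then leaves fully burnt balls behind, and that these pull the tail along.

\begin{proposition}\label{p.head}
Under \textup{(V1)} and \textup{(V2)}, $H^+=\max\{H^-,H^0\}$.
\end{proposition}

Step 2: The fastest fluid particles carry sheets. By Theorem \ref{t.wait} these also pull the tail along.

\begin{proposition}\label{p.passive}
Under \textup{(V1)--(V3)}, $H^0\le H^-$.
\end{proposition}

Step 3: The two propositions give $H^+=H^-$, and Theorem \ref{t.main} follows from the next lemma.

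\begin{lemma}\label{l.homog}
If \textup{(V1)} holds and $H^+=H^-$, then the conclusion of Theorem \ref{t.main} holds with $\overline H=H^\pm$.
\end{lemma}

Conversely, locally uniform homogenization of linear data forces $H^+=H^-$. So under (V1) and (V2) alone, homogenization holds if and only if $H^0\le H^-$.

\subsection{From planar fronts to general data}
We prove Lemma \ref{l.homog} by the monotone scheme argument of \cite{BS}, with a corrector which depends only on time.

\begin{proof}[Proof of Lemma \ref{l.homog}]
The fields obeying our bounds form a precompact family on bounded time intervals. By stability, for fixed $K$ the functions $h^\pm_{j,j+K}(p)$ are therefore equicontinuous in $p$, uniformly in $j$ and in the realization. Hence $H^+$ is upper semicontinuous, $H^-$ is lower semicontinuous, and $\overline H$ is continuous. Homogeneity is clear. We work on the almost sure event on which the i.i.d.\ sequences $(h^\pm_{iK,(i+1)K}(p))_{i\ge0}$ satisfy the law of large numbers for all $K$ and all rational $p$, and hence for all $p$.

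By comparison we may assume that $u_0$ is Lipschitz. Mollifying it at scale $\ep$ gives barriers which show that $|u^\ep-u_0|\le C(t+\ep)$. It suffices to prove that the upper and lower half-relaxed limits $u^*$ and $u_*$ are a subsolution and a supersolution of the effective equation. They can then be compared with its Lipschitz solution. We treat $u^*$; the argument for $u_*$ is symmetric.

Let $u^*-\phi$ have a strict maximum over $[0,T]\times\R^3$ at $(\bar t,\bar x)$, with $0<\bar t<T$. We may assume that $\phi$ is smooth with bounded first and second derivatives, and that $\phi-u_0\to\infty$ as $|x|\to\infty$. Let $p=\grad\phi(\bar t,\bar x)$, fix $K$, and set
\[
t_j=\ep jK,\qquad e^\ep_j=\ep\sum_{0\le i<j}\big(h^+_{iK,(i+1)K}(p)-\E h^+_{0,K}(p)\big).
\]
Then $e_j^\ep\to0$ uniformly for $t_j\le T$. By \eqref{e.mono}, the half-relaxed limits do not change if only the times $t_j$ are used. So along a sequence $\ep\to0$ the function $u^\ep(t_j,x)-\phi(t_j,x)-e^\ep_j$ has a maximum at some $(j,x_\ep)$, with $(t_j,x_\ep)\to(\bar t,\bar x)$.

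Let $S$ be the solution operator of \eqref{e.Gep} from $t_{j-1}$ to $t_j$. By maximality and comparison,
\[
\phi(t_j,x_\ep)+e_j^\ep\le S[\phi(t_{j-1},\cdot)](x_\ep)+e^\ep_{j-1}.
\]
The functions $y\mapsto\ep^{-1}(\phi(t_{j-1},x_\ep+\ep y)-\phi(t_{j-1},x_\ep))$ are equi-Lipschitz and converge to $p\cdot y$. Stability and precompactness of the translates of $V$ give
\[
S[\phi(t_{j-1},\cdot)](x_\ep)\le\phi(t_{j-1},x_\ep)+\ep h^+_{(j-1)K,jK}(p)+o(\ep).
\]
Thus $K\phi_t(\bar t,\bar x)\le\E h^+_{0,K}(p)$. Letting $K\to\infty$ gives $\phi_t(\bar t,\bar x)\le\overline H(p)$.
\end{proof}

\section{Controlling the freshly burnt region}

This section is deterministic, and its constants may depend on an integer $K\ge1$. The goal is to show that a flame which advances relative to the fluid burns a ball of definite size.

\begin{lemma}\label{l.kernel}
There is $r=r(K)>0$ with the following property. Suppose that $u$ solves \eqref{e.G}, that $u(0,\cdot)\le\lambda$ on $B_1(y_0)$, and that $u(K,\varphi_K(y_0))>\lambda$. Then $u(K+1,\cdot)\ge\lambda-1$ on a ball of radius $r$ contained in $B_C(y_0)$.
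\end{lemma}

The danger is that the flame leaves behind a fine foam of burnt cells, each too curved to grow. Volume estimates cannot exclude this, since such a foam can fill almost all of space. However, burning at speed $v$ creates area at rate $\int\kappa v$, and $\kappa\le A/\nu$ wherever $v>0$. So the area created by burning is controlled by the volume burnt. In a ball of fluid which was initially unburnt, this bounds the perimeter, however irregular the flame is outside.

\begin{lemma}\label{l.per}
Suppose that $u$ solves \eqref{e.G} and $u(0,\cdot)\le\lambda$ on $B_1(y_0)$. Let $E=\{y:u(K,\varphi_K(y))>\lambda\}$. If $\zeta=\eta^2$ with $\eta\in C_c^\infty(B_1(y_0))$, then
\[
\int\zeta\,d|\grad\mathbf 1_E|\le C\int_E(\zeta+|\grad\zeta|)\,dy .
\]
\end{lemma}

Unburnt pockets of small total area are then removed by curvature.

\begin{lemma}\label{l.clear}
There is an absolute constant $\delta>0$ with the following property. Let $u$ solve \eqref{e.G} and let $R\le A/(2M)$. Suppose that $u(t_0,\cdot)\ge\lambda$ on $B_R(x_0)$ outside finitely many balls $B_{r_i}(x_i)$ with $\sum r_i^2\le\delta^2R^2$. Then $u(t_1,\cdot)\ge\lambda$ on $B_{R/4}(\varphi_{t_0,t_1}(x_0))$, where $t_1=t_0+\delta R^2/\nu$.
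\end{lemma}

We first deduce Lemma \ref{l.kernel} from these two statements.

\begin{proof}[Proof of Lemma \ref{l.kernel}]
The set $E$ is open and contains $y_0$, so $m(s)=|E\cap B_s(y_0)|$ is positive for $s>0$. Let $\zeta$ in Lemma \ref{l.per} approximate the indicator of $B_s(y_0)$. This gives $\Per(E,B_s(y_0))\le C(m(s)+m'(s))$ for almost every $s<1$. The isoperimetric inequality for $E\cap B_s(y_0)$ then gives $m^{2/3}\le C(m+m')$. For $s\le c$ the term $Cm$ can be absorbed, so $(m^{1/3})'\ge c$ there, and $m(1/2)\ge c$. Use Lemma \ref{l.per} once more and apply $\varphi_K$. We find that $\Omega=\{u(K,\cdot)>\lambda\}$ satisfies
\[
|\Omega\cap\varphi_K(B_{1/2}(y_0))|\ge c,\qquad\Per(\Omega,\varphi_K(B_{3/4}(y_0)))\le C.
\]

Tile space by cubes of small side $\rho$ and keep those which meet $\varphi_K(B_{1/2}(y_0))$. They lie in $\varphi_K(B_{3/4}(y_0))$. In each of them the relative isoperimetric inequality gives
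\[
\min\{|Q\cap\Omega|,|Q\setminus\Omega|\}\le C\rho\Per(\Omega,Q).
\]
So the cubes which are less than half filled by $\Omega$ contain at most $C\rho$ of its volume. For small $\rho$ there remain at least $c\rho^{-3}$ other cubes. One of these, $Q$, has
\[
\Per(\Omega,Q)\le C\rho^3,\qquad|Q\setminus\Omega|\le C\rho^4.
\]

Let $x_0$ be the center of $Q$ and let $R=\rho/8$. Let $x$ belong to the compact set $\overline B_R(x_0)\cap\{u(K,\cdot)\le\lambda-1\}$. The fraction of $B_s(x)$ lying outside $\Omega$ equals one for small $s$, and is less than $1/2$ for $s=R$. At a radius $s$ where it equals $1/2$, we have $B_s(x)\subset Q$ and $s^2\le C\Per(\Omega,B_s(x))$. By Vitali's lemma the compact set is covered by finitely many balls with $\sum r_i^2\le C\rho^3$.

Fix $\rho$ so small that Lemma \ref{l.clear} applies at level $\lambda-1$, with $t_0=K$ and $t_1\le K+1$. Then \eqref{e.mono} carries the resulting ball to time $K+1$.
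\end{proof}

\begin{proof}[Proof of Lemma \ref{l.per}]
It is enough to prove
\begin{equation}\label{e.BV}
\int\zeta\,|\grad(v(K,\cdot)\circ\varphi_K)|\le C\int(\zeta+|\grad\zeta|)\,v(K,\cdot)\circ\varphi_K
\end{equation}
for solutions $v$ whose data $v_0\ge0$ are bounded, have bounded derivatives of all orders, and vanish near the support of $\zeta$. Indeed, by uniform approximation and lower semicontinuity, \eqref{e.BV} then holds for $v=G(u)$ whenever $G$ is Lipschitz and nondecreasing with $0\le G\le\mathbf 1_{(\lambda,\infty)}$. We then let $G$ increase to $\mathbf 1_{(\lambda,\infty)}$.

For $0<\sigma<1$ consider, with data $v_0$, the regularized equation
\begin{gather*}
v_t+V\cdot\grad v=g:=\max\{q,\sigma q\},\\
q=W\Big(A+\nu\grad\cdot\frac{\grad v}W\Big),\qquad W=(|\grad v|^2+\sigma^2)^{1/2}.
\end{gather*}
The maximum principle gives $0\le v\le\sup v_0+A\sigma t$ and $|\grad v|\le e^{Mt}\sup|\grad v_0|$. For bounded gradients, $g$ is the maximum of two smooth uniformly elliptic quasilinear operators, and in particular it is convex in the Hessian. The Cauchy problem for such equations has a classical $C^{2,1}$ solution \cite[Chapter 6]{Kr}, \cite[Chapter XIV]{Li}. As $\sigma\to0$ these solutions converge locally uniformly to the solution of \eqref{e.G}, by stability and comparison as in \cite{ES}.

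Let $\hat\zeta(t,\cdot)=\zeta\circ\varphi_t^{-1}$ and $Z(t,\cdot)=C(\zeta+|\grad\zeta|)\circ\varphi_t^{-1}$. Here $C$ is chosen so that $Z\ge\frac A\nu\hat\zeta+|\grad\hat\zeta|$ for $t\le K$. Put
\[
I(t)=\int\hat\zeta W\,dx,\qquad Y(t)=\int Zv\,dx .
\]
Both weights are transported by an incompressible flow. So $Y'=\int Zg$, and integration by parts gives
\[
I'=-\int g\,\grad\cdot\Big(\hat\zeta\frac{\grad v}W\Big)-\int\hat\zeta\,\frac{\grad v\cdot(\grad V)\grad v}{W}.
\]
We have $-\grad\cdot(\grad v/W)=A/\nu-q/(\nu W)$ and $gq\ge g_-^2/\sigma$. Since $|g|=g+2g_-$,
\[
I'\le MI+\int\Big(Z|g|-\frac{\hat\zeta g_-^2}{\sigma\nu W}\Big)\le MI+Y'+\sigma\nu\int_{\{\hat\zeta>0\}}\frac{WZ^2}{\hat\zeta}.
\]
The last term is $O(\sigma)$, because $\zeta=\eta^2$ makes $Z^2/\hat\zeta$ bounded. Also $I(0)=O(\sigma)$, $Y(0)=0$ and $Y\ge0$. Multiplying by $e^{-Mt}$ and integrating gives
\[
e^{-MK}I(K)\le\max_{[0,K]}Y+O(\sigma).
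\]
In the limit $\sigma\to0$ the function $Y$ is nondecreasing, by \eqref{e.mono}. This proves \eqref{e.BV}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.clear}]
Take $t_0=0$ and $x_0=0$, and let $\tilde u(t,x)=u(t,x+\varphi_t(0))$. In this frame the drift is at most $2MR\le A$ on $B_{2R}$. So $\tilde u_t\ge\nu\Delta_T\tilde u$ there. Let $\psi$ solve $\psi_t=\nu\Delta_T\psi$ in $\R^3$ with data
\[
\psi_0(x)=\min\Big\{2,\ \frac R{|x|},\ \min_i\frac{|x-x_i|}{r_i}\Big\}.
\]
Balls shrink under this flow, so $\psi\le1$ outside $B_R$ at all times. Moreover $\tilde u(0,\cdot)\ge\lambda$ on $\{\psi_0>1\}$. Compare $\tilde u$ with $G(\psi)$ on $[0,t_1]\times B_{2R}$, where $G$ is nondecreasing, $G(1)\le\min\tilde u$ and $G(2)=\lambda$. We see that it suffices to prove $\psi(t_1,x)=2$ for $|x|<R/4$.

Let $\psi^\sigma/\sigma$ be the mean curvature flow of entire graphs in $\R^4$, run at rate $\nu$ from $\psi_0/\sigma$. Then $\psi^\sigma\to\psi$ locally uniformly \cite{ES}. Put $\tau=\nu t_1=\delta R^2$. Huisken's monotonicity formula for entire Lipschitz graphs \cite{EH} gives
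\[
1\le\frac1{(4\pi\tau)^{3/2}}\int_{\R^3}\exp\Big(-\frac{|y-x|^2}{4\tau}-\frac{(\psi_0(y)-\psi^\sigma(t_1,x))^2}{4\tau\sigma^2}\Big)\Big(1+\frac{|\grad\psi_0|}\sigma\Big)dy .
\]
By the co-area formula, the term containing $|\grad\psi_0|/\sigma$ is at most
\[
\sup_{0<l<2}\frac1{4\pi\tau}\int_{\{\psi_0=l\}}e^{-|y-x|^2/4\tau}\,d\mathcal H^2(y)\le4\delta+\sup_{s\ge R/2}\frac{s^2}\tau e^{-s^2/16\tau}.
\]
Here we used that $\{\psi_0=l\}$ lies in the spheres $\partial B_{lr_i}(x_i)$ and $\partial B_{R/l}$. For small $\delta$ the right side is at most $1/2$. If $\psi(t_1,x)<2$, then $\{\psi_0=\psi(t_1,x)\}$ is a null set, so the remaining term tends to zero with $\sigma$. This is a contradiction.
\end{proof}

\section{Burning from sheets}

Let $0<\ell\le1$. An \emph{$\ell$-sheet} is a surface which, in orthonormal coordinates based at a point called its center, has the form
\[
\{(y',\gamma(y')):|y'|\le\ell\},\qquad\gamma(0)=0,\quad\grad\gamma(0)=0,\quad|\grad^2\gamma|,|\grad^3\gamma|\le1/\ell .
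\]
It lies within distance $2$ of its center. A burnt sheet thickens, whatever the curvature cutoff.

\begin{lemma}\label{l.sheet}
To each $\ell$-sheet $\Sigma$ one can assign a ball $B_\Sigma$ of radius $c\ell^4$, in a way which commutes with translations, so that the following holds. If a front of slope $p$ has $w(n,\cdot)\ge h$ on $\Sigma$, then
\[
w(n+1,\cdot)\ge h-(M+3)|p|\quad\hbox{on }f_{n+1}(B_\Sigma).
\]
\end{lemma}

\begin{proof}
Take $n=0$. Let $y_0$ be the center, so that $u(0,\cdot)\ge\lambda:=h+p\cdot y_0-2|p|$ on $\Sigma$. Use the coordinates of the definition, with the $y_3$ axis oriented so that $\Delta\gamma(0)\ge0$. Let $\rho=c\ell^2$ and $a=\min\{1,A/(4+16\nu)\}$. Define
\begin{gather*}
O=\{|y'|<\rho,\ 0<y_3-\gamma(y')<\rho\},\\
\psi(t,y)=\gamma(y')-y_3+a(t-|y'|^2),\qquad\Psi(t,x)=\psi(t,\varphi_t^{-1}(x)).
\end{gather*}
For $t\le\rho^2$ we have $D\varphi_t^{-1}=\mathrm{Id}+O(\rho^2)$ and $D^2\varphi_t^{-1}=O(\rho^2)$. Therefore on $\varphi_t(O)$
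\[
\grad\Psi=-e_3+O(\rho/\ell),\qquad\Delta_T\Psi=\Delta\gamma(0)-4a+O(\rho/\ell^2).
\]
If the constant in $\rho$ is small, it follows that
\[
\Psi_t+V\cdot\grad\Psi=a<A/2-4a\nu\le A|\grad\Psi|+\nu\Delta_T\Psi .
\]
So $G(\Psi)$ is a strict classical subsolution for every smooth $G$ with $G'>0$.

Choose $G\le\lambda$, with $G(0)$ below the minimum of $u$ on the moving domain. On the transported sheet $u\ge\lambda$ by \eqref{e.mono}. On the rest of the parabolic boundary $\Psi\le0$. Hence $u\ge G(\Psi)$. Letting $G\to\lambda$ on $(0,\infty)$ gives $u\ge\lambda$ wherever $\Psi>0$ in this domain.

The set $O\cap\{\psi(\rho^2,\cdot)>0\}$ contains the ball $B_\Sigma$ of radius $a\rho^2/8$ about $(0,0,a\rho^2/2)$. By \eqref{e.mono}, $u(1,\cdot)\ge\lambda$ on $f_1(B_\Sigma)\subset B_{1+M}(y_0)$, which is the claim.
\end{proof}

\subsection{Burning the whole torus}
By independence, $\mathcal G$ is closed under composition. Also, a divergence-free affine field agrees near a small convex set with a curl field supported in any given neighborhood of that set: one cuts off a vector potential. We use (V2) through these two remarks.

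\begin{lemma}\label{l.torus}
Assume \textup{(V1)} and \textup{(V2)}. For each $r>0$ there are $N$ and $q>0$ such that every front satisfies $\P(L_1(N)\ge L_r(0))\ge q$.
\end{lemma}

\begin{proof}
Choose finitely many closed horizontal discs $\Sigma_i\subset\T^3$ of radius $1/10$ such that the open balls $B_{\Sigma_i}$ cover $\T^3$. After a small perturbation the discs lie at distinct heights, so they are disjoint.

Let $B$ be an open ball. Cut-offs of constant fields move the centers of the discs into $B$, one at a time. The resulting diffeomorphism also moves small neighborhoods of the centers into $B$. We precede it by flows which shrink each disc into such a neighborhood. For this we use the field $(-y_1,-y_2,2y_3)$, centered on the disc and cut off in a thin neighborhood of it. The inverse of the whole composition belongs to $\mathcal G$, and it maps $B$ onto an open set containing all the discs. Hence for some $n$,
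\[
\P\Big(\varphi_n(B)\supset\bigcup_i\Sigma_i\Big)>0.
\]
On this event, Lemma \ref{l.sheet} gives $L_1(n+1)\ge\inf_Bw(0,\cdot)$, since the sets $f_{n+1}(B_{\Sigma_i})$ cover the torus. Finally, there is a finite family of balls $B$ such that every ball of radius $r$ contains one of them, and $L_1$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.head}]
We have $H^+\ge H^-$, and $H^+\ge H^0$ by \eqref{e.mono}. Let $|p|=1$ and suppose that $H^+(p)>H^0(p)$. Choose $K$ with $\E h^0_{0,K}+2<KH^+$. By the law of large numbers, almost surely infinitely many multiples $n$ of $K$ satisfy
\[
h^+_{0,n+K}>h^+_{0,n}+h^0_{n,n+K}+2 .
\]
For such $n$, let $x=\varphi_{n,n+K}(y_0)$ be a maximum point of $w_0^p(n+K,\cdot)$. Let $u=p\cdot x+w_0^p$ and $\lambda=u(n+K,x)-1$. On $B_1(y_0)$ we have
\[
u(n,\cdot)\le p\cdot y_0+1+h^+_{0,n}\le p\cdot x+h^0_{n,n+K}+1+h^+_{0,n}<\lambda .
\]
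By Lemma \ref{l.kernel}, $w^p_0(n+K+1,\cdot)\ge h^+_{0,n+K}-C$ on a ball of radius $r(K)$. By Lemma \ref{l.torus}, conditionally on $\F_{n+K+1}$ there is probability at least $q$ that
\[
h^-_{0,n+K+1+N}\ge h^+_{0,n+K}-C .
\]
Apply L\'evy's conditional Borel--Cantelli lemma in each residue class of $n$ modulo $N$. It shows that this inequality holds infinitely often. Dividing by $n$ gives $H^-(p)\ge H^+(p)$.
\end{proof}

\subsection{Sheets carried by a trajectory}
The next lemma produces a sheet from information on the linearized flow along one trajectory. The weights $\omega_k$ stand for the relative width of the sheet at time $k$.

\begin{lemma}\label{l.plaque}
Let $y_k=\varphi_k(y)$ for $0\le k\le m$, where $m\ge1$. Let $J_{j,k}=D\varphi_{j,k}(y_j)$, let $P_0$ be a plane through the origin, and let $P_k=J_{0,k}P_0$. Let $\Lambda\ge1$ and $\omega_k\in(0,1]$ satisfy $\omega_m=1$ and $\omega_{k-1}\le\Lambda\omega_k$. Suppose that for all $j\le k$
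\begin{align}
|J_{j,k}^{-1}v|&\le\Lambda\frac{\omega_j}{\omega_k}|v|&&\hbox{for }v\in P_k,\label{e.tan}\\
\dist(J_{j,k}v,P_k)&\le\Lambda\frac{\omega_k}{\omega_j}\dist(v,P_j)&&\hbox{for }v\in\R^3.\label{e.nor}
\end{align}
Then $\varphi_m(\overline B_{\omega_0/2}(y))$ contains an $\ell$-sheet centered at $y_m$, with $\ell=c(m\Lambda)^{-21}$.
\end{lemma}

\begin{proof}
Give sequences of vectors the norm $\|\xi\|=\max_k|\xi_k|/\omega_k$. Let $\pi_k$ be the orthogonal projection onto $P_k$. For $v\in P_m$ and a sequence $h$, consider the linear problem
\[
\xi_k=J_{k-1,k}\xi_{k-1}+h_k\quad(1\le k\le m),\qquad\xi_0\in P_0,\qquad\pi_m\xi_m=v .
\]
The normal components $\xi_k^\perp$ are determined forward in time, and \eqref{e.nor} gives $\|\xi^\perp\|\le m\Lambda\|h\|$. The tangential components are then determined backward in time, with source $\pi_k(h_k+J_{k-1,k}\xi_{k-1}^\perp)$. This source has norm at most $Cm\Lambda^2\|h\|$. By \eqref{e.tan}, the solution $\xi=\mathcal S(v,h)$ satisfies
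\[
\|\xi\|\le\Gamma(|v|+\|h\|),\qquad\Gamma=Cm^2\Lambda^3.
\]

Let $\mathcal N(\xi)_k=f_k(y_{k-1}+\xi_{k-1})-y_k-J_{k-1,k}\xi_{k-1}$. Then $\mathcal N(0)=0$ and $D\mathcal N(0)=0$. Since $\omega_{k-1}^3\le\omega_{k-1}^2\le\Lambda\omega_k$, the second and third derivatives of $\mathcal N$ are bounded by $C\Lambda\le\Gamma$. So for $|v|\le1/(4\Gamma^3)$ the map $\xi\mapsto\mathcal S(v,\mathcal N(\xi))$ is a $\frac12$-contraction of the ball $\|\xi\|\le1/(2\Gamma^2)$. Let $\xi(v)$ be its fixed point. Differentiating the fixed point equation bounds the first three derivatives of $\xi(v)$ by $C\Gamma$, $C\Gamma^4$ and $C\Gamma^7$.

The points $y_k+\xi_k(v)$ form a trajectory, and $|\xi_0(v)|\le\omega_0/2$. Its endpoint is $y_m+v+\xi_m^\perp(v)$. The function $\xi_m^\perp$ and its derivative vanish at $v=0$. The endpoints with $|v|\le c\Gamma^{-7}$ form the required sheet.
\end{proof}

\section{The waiting time}

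In this section (V1)--(V3) are in force. Along a typical trajectory a small ball becomes a ribbon whose logarithmic width has zero drift, so typical trajectories do not help a small kernel. We select an atypical trajectory, along which the width grows at a small rate $\theta$. The gain in $n$ steps is of order $\theta n$, while the irregularities caused by the selection are only of order $\theta^2n$. This turns a kernel of radius $r$ into one of radius $\sqrt r$ in time $O(\log\frac1r)$.

\subsection{The width martingale}
A \emph{state} is a point $y\in\T^3$ together with an orthonormal pair $(v,e)$. At time $k$ it has become $\varphi_k(y)$, together with the normalizations $(v_k,e_k)$ of $D\varphi_k(y)v$ and $D\varphi_k(y)^{-T}e$. Put
\[
a_k=\log|D\varphi_k(y)v|,\qquad b_k=\log|D\varphi_k(y)^{-T}e|,\qquad s_k=b_k-a_k .
\]
These are the logarithms of the length, area and width of the image of an infinitesimal square with side $v$ and normal $e$.

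\begin{lemma}\label{l.mart}
There is $\chi>0$ such that, for every initial state,
\[
|a_k-\chi k-\alpha_k|+|b_k-\chi k-\beta_k|\le C .
\]
Here $\alpha$ and $\beta$ are martingales starting at $0$. Their $k$-th increments are bounded continuous functions of $f_k$ and of the state at time $k-1$.
\end{lemma}

\begin{proof}
We use the following fact; see \cite[Section 4.3]{BQ}, and \cite{Fu} for positivity. Let $J$ be a bounded random element of $SL_3(\R)$ whose support generates a strongly irreducible and proximal semigroup. Then its top Lyapunov exponent $\chi$ is positive, and there is a continuous function $\psi$ on projective space with
\[
\E\big[\log|Jv|+\psi(Jv)-\psi(v)\big]=\chi\qquad\hbox{for all unit vectors }v.
\]

By (V1), for fixed $y$ the matrices $Df_k(\varphi_{k-1}(y))$ are i.i.d.\ copies of $J=Df_1(0)$. Apply (V2) to cut-off linear fields. It shows that the support of $J$ generates a dense subsemigroup of $SL_3(\R)$. So the fact applies to $J$ and to $J^{-T}$, and it gives the two martingales.

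It remains to see that the two exponents agree. By (V3), $f_1$ has the same law as $x\mapsto-f_1^{-1}(-x)$. Differentiate both maps at an independent uniform point, and use that $f_1$ preserves volume. This shows that $J$ and $J^{-1}$ have the same law. Hence $J^{-T}$ has the law of $J^T$, which has the same top exponent as $J$.
\end{proof}

\subsection{Selecting a trajectory}
Let $X_k$ be either of the two martingales
\begin{equation}\label{e.X}
X_k=\beta_k-\alpha_k\qquad\hbox{or}\qquad X_k=p\cdot(y-\varphi_k(y)+k\overline V),
\end{equation}
where $p\ne0$ is fixed. The first equals $s_k+O(1)$. The second is needed only for Corollary \ref{c.speed}. Write $g_k=X_k-X_{k-1}$.

\begin{lemma}\label{l.two}
There are $q\in(0,1)$, $C_0,c_0>0$ and an integer $K$ with the following property. Take two states at distinct points, mark the second by a prime, and let $d_k$ be their distance in $\T^3$ at time $k$. Then
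\begin{gather}
\E d_K^{-q}\le\tfrac18d_0^{-q}+C_0,\label{e.drift}\\
\E\sum_{k=1}^K(g_k-g_k')^2\ge c_0\quad\hbox{whenever }d_0^{-q}\le16C_0.\label{e.var}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{l.mart} and Hoeffding's inequality give $\E e^{-qa_k}\le Ce^{-q\chi k+Cq^2k}$. Fix $q$ small, and then $K_0$ so large that this is at most $1/16$ for $k=K_0$. If $d_0$ is small, then $d_{K_0}\ge\frac12e^{a_{K_0}}d_0$, where $a$ is computed in the direction of $y'-y$. Otherwise $d_{K_0}\ge c$. Thus $\E d_{K_0}^{-q}\le\frac18d_0^{-q}+C$. By iteration, \eqref{e.drift} holds with a single constant $C_0$ for every multiple $K$ of $K_0$.

The left side of \eqref{e.var} equals $\E(X_K-X_K')^2$. It is nondecreasing in $K$ and continuous on the compact set of pairs in question. So it suffices to show that for each pair it is positive for some $K$. We apply (V2) to a curl field supported near $y$ and away from $y'$.

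For the first martingale, let the field be $\operatorname{diag}(0,R,-R)(x-y)$ near $y$, in the frame $(v,e\times v,e)$. Then for some $n$, $s_n-s_n'$ is close to $R$ with positive probability. For large $R$ this forces $X_n\ne X_n'$. For the second martingale, let the field be a small multiple of $p$ near $y$.
\end{proof}

We now give all points the same initial pair $(v,e)$, and regard $X_k$ and $g_k$ as functions of the initial point.

\begin{lemma}\label{l.select}
There are $\theta_0,c_1,C_1>0$ with the following property. Let $0<\theta\le\theta_0$, and let $\mu$ be the uniform probability measure on a ball of radius $r\le1/4$. If $n\ge C_1\log\frac1r$ is a multiple of $K$, then
\[
\P\Big(\int e^{\theta X_n}d\mu\ge e^{c_1\theta^2n}\Big)\ge1-2e^{-c\theta^2n}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z_k=\int e^{\theta X_k}d\mu$ and $\mu_k=\mathcal Z_k^{-1}e^{\theta X_k}\mu$. Since $g_k$ is bounded, Taylor's formula gives
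\begin{equation}\label{e.logZ}
\log\mathcal Z_k-\log\mathcal Z_{k-1}\ge\theta\int g_k\,d\mu_{k-1}+c\theta^2\Var_{\mu_{k-1}}(g_k).
\end{equation}
We need to show that the variances add up to a multiple of $n$.

Choose $\theta_0\le1$ so that $2^{-1/2}\mu_k\le\mu_{k+i}\le2^{1/2}\mu_k$ for $0\le i\le K$. Define
\[
I_k=\iint d_k^{-q}\,d\mu_k\,d\mu_k,\qquad Q_k=\sum_{i=1}^K\Var_{\mu_{k+i-1}}(g_{k+i}).
\]
Then $I_k\ge1$ and $I_0\le Cr^{-q}$. Both $Q_k$ and $|\log(I_{k+K}/I_k)|$ are bounded by a constant. There are two cases.

If $I_k\ge8C_0$, then \eqref{e.drift} gives $\E[I_{k+K}|\F_k]\le\frac14I_k+2C_0\le\frac12I_k$. By Jensen's inequality, $\E[\log(I_{k+K}/I_k)|\F_k]\le-\log2$.

If $I_k<8C_0$, then the pairs with $d_k^{-q}\le16C_0$ have $\mu_k\otimes\mu_k$ measure at least $1/2$. So \eqref{e.var} gives $\E[Q_k|\F_k]\ge c_0/8$.

Therefore, for a small constant $c'>0$, in both cases
\[
\E\big[Q_k-c'\log(I_{k+K}/I_k)\,\big|\,\F_k\big]\ge c .
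\]
Sum over the multiples $k$ of $K$ below $n$ and apply Azuma's inequality. With probability at least $1-e^{-cn}$,
\[
\sum_{k=1}^n\Var_{\mu_{k-1}}(g_k)\ge2cn-c'\log I_0\ge cn,
\]
provided that $C_1$ is large.

The terms $\int g_k\,d\mu_{k-1}$ are bounded martingale differences. For any fixed $c''>0$, their sum exceeds $-c''\theta n$ with probability at least $1-e^{-c\theta^2n}$. Take $c''$ small and sum \eqref{e.logZ}.
\end{proof}

\subsection{Growing a kernel}

\begin{lemma}\label{l.half}
There are $z_0,C_2,c_2>0$ such that for every $z\ge z_0$ and every front,
\[
\P\Big(\max_{1\le k\le C_2z}L_{e^{-z/2}}(k)\ge L_{e^{-z}}(0)\Big)\ge1-e^{-c_2z}.
\]
\end{lemma}

\begin{proof}
Let $r=e^{-z}$, let $\overline B_r(x)$ attain $L_r(0)$, and let $\mu$ be uniform on $\overline B_{r/2}(x)$. Take $X=\beta-\alpha$. The number $\theta$ will be fixed below, independently of $z$. Let $n$ be the first multiple of $K$ above $4z/(c_1\theta)$. Lemma \ref{l.select} applies if $\theta$ is small.

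Call an initial point \emph{regular} if
\[
|\alpha_k-\alpha_j|,\ |\beta_k-\beta_j|\le\tfrac13\chi(k-j)+D\qquad\hbox{for all }0\le j\le k\le n .
\]
By Azuma's inequality, a given point is irregular with probability at most $4n^2e^{-cD}$. Also $\E e^{2\theta X_n}\le e^{C\theta^2n}$. Take $D=C_3\theta^2n$, with $C_3$ large and independent of $\theta$. The Cauchy--Schwarz inequality then gives
\[
\E\int_{\text{irregular}}e^{\theta X_n}d\mu\le2ne^{-\theta^2n}.
\]
Combine this with Markov's inequality and Lemma \ref{l.select}. Outside an event of probability $Cne^{-c\theta^2n}$, there is a regular point $y$ with $e^{\theta X_n(y)}\ge e^{c_1\theta^2n}-1$. For large $z$ this point has $s_n\ge z$.

Let $m$ maximize $s_k$ over $0\le k\le n$, and set $\omega_k=e^{s_k-s_m}$ for $k\le m$. Then $\omega_k\le1=\omega_m$ and $\omega_0\le r$. We check the hypotheses of Lemma \ref{l.plaque} with $P_k=e_k^\perp$. Regularity and Lemma \ref{l.mart} imply
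\begin{equation}\label{e.dom}
\min\{a_k-a_j,\ b_k-b_j\}\ge|s_k-s_j|-3D-C\qquad\hbox{for }j\le k.
\end{equation}
In the frames $(v_k,e_k\times v_k,e_k)$, the matrix $J_{j,k}$ is upper triangular with diagonal
\[
e^{a_k-a_j},\qquad e^{s_k-s_j},\qquad e^{b_j-b_k}.
\]
By \eqref{e.dom}, the last entry is at most $Ce^{3D}\omega_k/\omega_j$. Write the inverse of the upper $2\times2$ block as a product of one-step inverses. Each of its entries is then bounded by
\[
C\sum_{i=j}^ke^{a_j-a_i}e^{s_i-s_k}\le Cne^{3D}\frac{\omega_j}{\omega_k},
\]
again by \eqref{e.dom}. So the hypotheses hold with $\Lambda=Cne^{3D}$.

The resulting sheet lies in $\varphi_m(\overline B_r(x))$. Lemma \ref{l.sheet} gives $L_{r'}(m+1)\ge L_r(0)$ with
\[
r'=c(n^2e^{3D})^{-84}.
\]
For large $z$ we have $D\le5C_3\theta z/c_1$. Fix $\theta$ so small that $252D\le z/4$. Then $r'\ge e^{-z/2}$ for all large $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.wait}]
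We construct stopping times $\tau$ and depths $z$ with $L_{e^{-z}}(\tau)\ge0$, starting from $\tau=0$ and $z=\log\frac1r$.

While $z\ge z_0$, apply Lemma \ref{l.half} from time $\tau$. If it succeeds, move to the first time of success and replace $z$ by $z/2$. If it fails, move forward by $\lfloor C_2z\rfloor$ and replace $z$ by $(1+MC_2)z$, which is allowed by \eqref{e.L}. Let $a=\min\{1,c_2/(1+MC_2)\}$ and $b=a/(4C_2)$. If $z_0$ is large, one step from $(\tau,z)$ to $(\tau',z')$ satisfies
\[
\E[e^{b(\tau'-\tau)+az'}|\F_\tau]\le e^{az/4}(e^{az/2}+1)\le e^{az}.
\]
So the time $T$ needed to go from depth $z$ to a depth below $z_0$ has $\E e^{bT}\le e^{az}$.

Once $z<z_0$, apply Lemma \ref{l.torus} with radius $e^{-z_0}$. This ends one round. With conditional probability at least $c$ we have reached $L_1\ge0$. Otherwise we start a new round from depth $z_0+MN$.

The first $k$ rounds all fail with probability at most $(1-c)^k$. They take total time more than $n$ with probability at most $r^{-a}C^ke^{-bn}$. Take $k$ to be a small multiple of $n$. Since $L_1$ is nondecreasing, we obtain $\P(L_1(n)<0)\le Cr^{-1}e^{-cn}$.
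\end{proof}

\section{The fastest fluid particles}

\begin{proof}[Proof of Proposition \ref{p.passive}]
Let $|p|=1$. Let $\mathcal K$ be the support of the law of the lifted map $f_1$ in the $C^2$ topology. It is compact because of the $C^3$ bound. On the compact space $\mathcal K^\Z\times\T^3$ consider the homeomorphism and the continuous function
\[
\Theta((f_k),y)=((f_{k+1}),f_1(y)),\qquad F((f_k),y)=p\cdot(y-f_1(y)).
\]
Let $\mathcal M$ be the set of $\Theta$-invariant probability measures whose first marginal is the law of $(f_k)$. The Birkhoff sums of $F$ are $p\cdot(y-\varphi_n(y))$. Hence $\int F\,d\mathfrak m\le H^0(p)$ for all $\mathfrak m\in\mathcal M$.

Equality is attained. Fix a typical sequence $(f_k)$, and take the empirical measures of orbit segments which attain $h^0_{0,n}(p)$. Any limit point belongs to $\mathcal M$ and has mean $H^0(p)$. The law of $(f_k)$ is ergodic, so almost all ergodic components of this measure belong to $\mathcal M$. Therefore there is an ergodic maximizer $\mathfrak m$. Let $\chi_1\ge\chi_2\ge\chi_3$ be the Lyapunov exponents of $D\varphi_n$ under $\mathfrak m$.

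Define the reversal
\[
\mathcal R((f_k),y)=((\tilde f_k),-y),\qquad\tilde f_k(x)=-f_{1-k}^{-1}(-x).
\]
It sends the trajectory $(y_k)$ to $(-y_{-k})$. Thus $\Theta\mathcal R=\mathcal R\Theta^{-1}$ and $F\circ\mathcal R=F\circ\Theta^{-1}$. By (V3), $\mathcal R_*\mathfrak m$ is another ergodic maximizer in $\mathcal M$. Its exponents are $-\chi_3\ge-\chi_2\ge-\chi_1$. We may therefore assume that
\[
\chi_2\ge0 .
\]

The sum $\mathcal E$ of the Oseledets spaces with nonnegative exponents then has dimension at least two. Fix $\ep>0$. The multiplicative ergodic theorem, in its tempered form \cite[Section 4.3]{Ar}, gives the following at $\mathfrak m$-almost every point. There is $C_\ep<\infty$ such that
\[
|J_{j,k}^{-1}v|\le C_\ep e^{\ep k}|v|\qquad\hbox{for all }0\le j\le k\hbox{ and }v\in J_{0,k}\mathcal E .
\]
Choose any plane $P_0\subset\mathcal E$. Since $\det J_{j,k}=1$, the normal factor in \eqref{e.nor} is the reciprocal of the area factor on $P_j$. It is therefore at most $C_\ep^2e^{2\ep k}$. So for all large $n$, Lemma \ref{l.plaque} applies with $m=n$, $\omega_k\equiv1$ and $\Lambda=e^{3\ep n}$.

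The resulting sheet lies in $\varphi_n(B_1(y))$, within distance $2$ of $\varphi_n(y)$. On it, \eqref{e.mono} and the ergodic theorem give
\[
w_0^p(n,\cdot)\ge p\cdot(y-\varphi_n(y))-3=H^0(p)n+o(n).
\]
Apply Lemma \ref{l.sheet} and rename $\ep$. Since the first marginal of $\mathfrak m$ is the law of $(f_k)$, we have shown that almost surely, for all large $n$,
\[
w^p_0(n,\cdot)\ge(H^0(p)-\ep)n\quad\hbox{on some ball of radius }e^{-\ep n}.
\]

The trajectory used here may depend on the future, but the existence of such a ball is an $\F_n$-measurable event. So Theorem \ref{t.wait} can be applied conditionally on $\F_n$, over $k_n=\lceil C\ep n\rceil$ steps. For a large constant $C$, independent of $\ep$, the failure probabilities are summable. Hence almost surely, for all large $n$,
\[
h^-_{0,n+k_n}(p)\ge(H^0(p)-\ep)n-(M+3)k_n .
\]
Divide by $n$, let $n\to\infty$, and then let $\ep\to0$.
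\end{proof}

This completes the proof of Theorem \ref{t.main}.

\section{Bounds and examples}

\begin{proof}[Proof of Corollary \ref{c.speed}]
The passive speed $H^0$ is convex and positively homogeneous, and $\overline H=H^+\ge H^0$. Apply Lemma \ref{l.select} to the second martingale in \eqref{e.X}. It gives $\max_yX_n\ge c_1\theta_0n$ with probability tending to one along multiples of $K$. So $H^0(p)+\overline V\cdot p>0$ for each $p\ne0$, and the lower bound follows by continuity and homogeneity.

For fixed $n$, stability gives $h^+_{0,n}\to h^0_{0,n}$ as $A,\nu\to0$. Since $\overline H\le\E h^+_{0,n}/n$, we get $\limsup\overline H\le\E h^0_{0,n}/n$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.example}]
Translations and the map $\xi(x)\mapsto\xi(-x)$ are isometries of $\mathcal V_N$. This gives (V1) and (V3).

The map $f_{j+1}$ is the time-one map of $\xi_j$. The set $\mathcal G$ is closed under composition and under $C^1$ limits. Let $\mathfrak g$ be the set of smooth fields whose flows belong to $\mathcal G$ at all real times. By the Trotter and commutator product formulas, $\mathfrak g$ is a Lie algebra, and it is closed in $C^\infty$. It contains $\mathcal V_1$.

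Call $k\in\Z^3\setminus\{0\}$ \emph{full} if the complexification of $\mathfrak g$ contains $ae^{2\pi ik\cdot x}$ for every $a\perp k$. The six lattice vectors of length one are full. Let $k$ and $l$ be full and not parallel. For $a\perp k$ and $b\perp l$,
\[
[ae^{2\pi ik\cdot x},be^{2\pi il\cdot x}]=2\pi i\big((a\cdot l)b-(b\cdot k)a\big)e^{2\pi i(k+l)\cdot x}.
\]
Let $m=k\times l$. The choices $(a,b)=(m,m\times l)$ and $(a,b)=(m\times k,m\times l)$ produce the vectors $|m|^2m$ and $|m|^2m\times(k+l)$. These span $(k+l)^\perp$, so $k+l$ is full.

It follows by induction on $|k|_1$ that every frequency is full. A frequency off the coordinate axes is the sum of a shorter one and a non-parallel unit vector. On an axis we use, for example, $(j,0,0)=(j-1,1,0)+(1,-1,0)$. Hence $\mathfrak g$ contains all smooth divergence-free fields of mean zero, which gives (V2).
\end{proof}

\end{document}
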